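# OMP in Super-Resolution without a Separation Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $(2n+1)^d$ consecutive samples of a sum of $s$ complex sinusoids in arbitrary noise, we study Orthogonal Matching Pursuit (OMP) over the continuous Fourier dictionary. Existing recovery guarantees require separated frequencies. Without a refinement step, the separation must also grow with the dynamic range of the amplitudes. We show that both requirements disappear when OMP uses a suitable fixed preconditioner and runs for more than $s$ steps. Within $O(\epsilon^{-1}s\log^{2d}(1/\delta))$ iterations, its error on all but a thin margin of the window is at most $1+\epsilon$ times the best $s$-term error, plus $\delta\|y\|$. This holds for every input and in every fixed dimension. The key fact is that distant sinusoids remain incoherent after any set of sinusoids has been projected out. We also obtain near-oracle denoising in Gaussian noise and, after one matrix pencil step, frequency recovery at arbitrary separation.

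## 1 Introduction

### 1.1 Super-Resolution

Super-resolution asks for the frequencies of a few sinusoids observed on a short window. Write $\mathbb T=\mathbb R/2\pi\mathbb Z$ and
$$f(\tau)=(e^{i\ell\cdot\tau})_{\ell\in\mathbb Z^d},\qquad \tau\in\mathbb T^d .$$
Let $W_a=\{\ell\in\mathbb Z^d:|\ell|_\infty\le a\}$, and let $\|\cdot\|_{[a]}$ be the Euclidean norm on $W_a$. We observe
$$y=y^*+\xi\ \text{ on } W_n,\qquad y^*=\sum_{j=1}^s x_jf(\tau_j),$$
where $\xi$ is noise. We call such a $y^*$ *$s$-sparse*. The best $s$-term error of $y$ is
$$E_s(y)=\inf\{\|y-y^*\|_{[n]}:\ y^*\text{ is $s$-sparse}\}.$$
For $d=1$, $2\pi\Delta$ denotes the smallest gap between the frequencies, and $\mathrm{dyn}(x)=\max|x_j|/\min|x_j|$.

### 1.2 OMP for sparse representation

OMP repeatedly selects the atom most correlated with the residual and then refits all coefficients. For discrete dictionaries its theory rests on incoherence [16], restricted isometry [5, 19] or unconditionality [10]. Under the last two hypotheses, $O(s)$ iterations reach a constant multiple of the best $s$-term error. A bound of this kind is called a Lebesgue-type inequality.

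The dictionary $\{f(\tau)\}$ satisfies none of these hypotheses, since nearby atoms are almost parallel. Elvira, Gribonval, Soussen and Herzet [7] prove separation-free recovery for completely monotone kernels. Those kernels have a non-smooth peak and do not arise from band-limited data. Makurin, Malykhin, Ryutin and Temlyakov [11] treat oversampled Fourier dictionaries when the signal lies in a nearly incoherent subdictionary.

The closest work is by Han, Huang, Wang and Zhang [8], for $d=1$ and noiseless data. They show that preconditioned OMP locates the frequencies in $s$ steps if $n\Delta\gtrsim\mathrm{dyn}(x)$, and they give an example in which a large dynamic range defeats $s$-step OMP. Adding a nonconvex sliding step to each iteration relaxes their condition to $n\Delta\ge C$. They leave open the noisy case, the choice of preconditioner, and whether a single refinement can replace repeated sliding.

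We show that OMP needs neither sliding nor separation. We know of no earlier Lebesgue-type inequality for OMP on band-limited sinusoids with unrestricted frequencies.

### 1.3 Contributions

#### 1.3.1 The Preconditioned OMP Algorithm

Fix a margin $\eta\in(0,\tfrac12]$ and a precision parameter $L\ge 2+\log(1/\eta)$. Assume throughout that $n\ge 8L/\eta$. Put $T=(1-\eta/2)n$ and $\beta=8L/(\eta n)\le1$. The preconditioner is
$$\sigma_\ell=\prod_{a=1}^d\varsigma_{\ell_a},\qquad \varsigma_l=\frac1{1+e^{\beta(l-T)}+e^{-\beta(l+T)}}. \tag{1.1}$$
It is almost $1$ on $W_{(1-\eta)n}$ and at most $e^{-4L}$ outside $W_n$. It does not depend on $s$ or on the data.

Let $\mathcal H$ be the Hilbert space of sequences on $\mathbb Z^d$ with inner product $\langle u,v\rangle=\sum_\ell\sigma_\ell u_\ell\overline{v_\ell}$ and norm $\|\cdot\|_\sigma$. Set $N=\sum_\ell\sigma_\ell$, so that the atoms $\phi(\omega)=f(\omega)/\sqrt N$ have norm one. For a finite set $\Omega\subset\mathbb T^d$, let $P_\Omega$ be the orthogonal projection onto the span of its atoms, and let $P_\Omega^\perp=I-P_\Omega$.

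> **Algorithm 1 (preconditioned OMP).** Extend $y$ by zero outside $W_n$. Set $\hat y_0=0$ and $r_0=y$. For $t=0,1,2,\dots$:
> 1. Choose $\omega_{t+1}$ maximizing $|c_t(\omega)|$, where $c_t(\omega)=\langle r_t,\phi(\omega)\rangle$.
> 2. With $P_{t+1}=P_{\{\omega_1,\dots,\omega_{t+1}\}}$, set $\hat y_{t+1}=P_{t+1}y$ and $r_{t+1}=y-\hat y_{t+1}$.

The zero padding places a very small penalty on the size of the fit outside the window. Theorem 1.3 removes it for $d=1$.

#### 1.3.2 Theoretical Results

Constants $C,c>0$ depend only on $d$. We abbreviate
$$D=s\,(L^2/\eta)^d .$$

**Theorem 1.1.** For every $y\in\mathbb C^{W_n}$, every $s\ge1$ and every $\epsilon\in(0,1]$, all but at most $CD/\epsilon$ of the iterates of Algorithm 1 satisfy
$$\|y-\hat y_t\|_{[(1-\eta)n]}\le(1+\epsilon)E_s(y)+Ce^{-L}\|y\|_{[n]}. \tag{1.2}$$

The left side is observable, so one can keep the best of the first $CD/\epsilon+1$ iterates. For $d=1$ and fixed $\eta$, OMP therefore approximates any sum of $s$ sinusoids to relative error $\delta$ within $O(s\log^2(1/\delta))$ iterations. This count does not involve $n$, $\Delta$ or $\mathrm{dyn}(x)$.

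A single linear-algebra step turns the approximation into frequency estimates.

**Corollary 1.1.** Let $d=1$, and let $y^*$ have $s$ distinct frequencies with nonzero amplitudes. Let $m=\lfloor(1-\eta)n\rfloor\ge s$ and $\Psi=(e^{ia\tau_j})_{0\le a<m,\,1\le j\le s}$. For a sufficiently large $C$, put
$$\varrho=C\,\frac{\sqrt m\,\big(\|\xi\|_{[n]}+e^{-L}\|y\|_{[n]}\big)}{\min_j|x_j|\;\lambda_{\min}(\Psi^*\Psi)} .$$
Suppose $\varrho<\frac14$ and $2\varrho<\min_{j\ne k}|e^{i\tau_j}-e^{i\tau_k}|$. Then $O(D)$ iterations of Algorithm 1, followed by one matrix pencil step of order $s$, return numbers $\zeta_j$ with $|\zeta_j-e^{i\tau_j}|\le\varrho$ for all $j$.

Separation and dynamic range enter only through the conditioning of the problem, and they affect the iteration count only through logarithms. For example, $\lambda_{\min}(\Psi^*\Psi)\ge m-1-1/\Delta$ by [12]. So for any fixed $\epsilon>0$, noiseless signals with $n\Delta\ge1+\epsilon$ are recovered to accuracy $n^{-2}$ after $O(s\log^2(n\,\mathrm{dyn}(x)))$ iterations, subject to $n\ge 8L/\eta$. The corollary also applies when $n\Delta\ll1$.

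The proof of Theorem 1.1 has two components.

**Localization.** Whatever OMP has selected so far, the signal contributes almost no correlation far from its own spectrum. A distant selection must therefore be caused by noise, and Bessel's inequality bounds the number of such selections.

**Local counting.** A selection with noticeable correlation cannot be too close to the span of the earlier ones. A volume argument bounds the number of such selections in each small frequency cell.

### 1.4 Uniform Incoherence Condition

Decay of $\langle\phi(\omega),\phi(\tau)\rangle$ is not enough for localization. OMP works with projected atoms, and projecting out a dense set of frequencies could create long-range correlations. We need the following stronger property. Here $|\omega-\tau|$ is the $\ell_\infty$ distance on $\mathbb T^d$.

**Definition 1.1.** The dictionary is *uniformly incoherent at scale $\beta$* if, for every finite $\Omega$ and all $\omega,\tau$,
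$$\big|\langle P_\Omega^\perp\phi(\omega),P_\Omega^\perp\phi(\tau)\rangle\big|\le 2e^{-|\omega-\tau|/(2\beta)}\,\|P_\Omega^\perp\phi(\omega)\|_\sigma\,\|P_\Omega^\perp\phi(\tau)\|_\sigma .$$

The size and spacing of $\Omega$ are unrestricted.

**Proposition 1.1.** The preconditioner (1.1) makes the dictionary uniformly incoherent at scale $\beta$.

The preconditioner is designed so that bounded analytic functions act as contractions. The conclusion then follows from the two-point case of the classical necessary condition in Pick's theorem [1].

*Proof.* For $r\in\mathcal H$ put $F_r(z)=\sum_\ell\sigma_\ell r_\ell e^{-i\ell\cdot z}$. For real $\omega$ we have $F_r(\omega)=\langle r,f(\omega)\rangle$. Expanding the product in (1.1) gives
$$\sigma_\ell^{-1}=\sum_{v\in\{0,\pm\beta/2\}^d}\mu_v\,e^{2\ell\cdot v},\qquad\mu_v>0 .$$
By Parseval's identity, with Haar measure normalized to one,
$$\|r\|_\sigma^2=\sum_v\mu_v\,\|F_r(\cdot+iv)\|_{L^2(\mathbb T^d)}^2. \tag{1.3}$$

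Let $b$ be a $2\pi$-periodic function of one coordinate that is analytic near the strip $|\mathrm{Im}\,z|\le\beta/2$ and bounded by $1$ on it. Its Fourier coefficients are summable against $e^{\beta|l|/2}$. Hence multiplication by $b$ acts on every term of (1.3) by the same convolution of coefficients. It follows that $bF_r=F_{r'}$ for some $r'\in\mathcal H$ with $\|r'\|_\sigma\le\|r\|_\sigma$.

Choose a coordinate attaining $|\omega-\tau|$. After exchanging $\omega$ and $\tau$ if necessary, their values in this coordinate are $\theta+a$ and $\theta-a$, where $a=|\omega-\tau|/2\le\pi/2$. In this coordinate, take
$$b(z)=\tanh\frac{\sin(z-\theta)+\sin a}{\beta}.$$
On the strip, the argument of $\tanh$ has imaginary part at most $\sinh(\beta/2)/\beta<\pi/4$ in absolute value, so $|b|\le1$. Also $b(\tau)=0$ and $b(\omega)=\tanh(2\sin a/\beta)$.

Put $k=P_\Omega^\perp f(\omega)$ and $k_\tau=P_\Omega^\perp f(\tau)$. We may assume that both are nonzero and that $a>0$. Define $k'$ by $F_{k'}=bF_k$. This function vanishes on $\Omega\cup\{\tau\}$, so $k'$ is orthogonal to the atoms of $\Omega$ and to $k_\tau$. Moreover,
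$$\|k'\|_\sigma\le\|k\|_\sigma,\qquad\langle k',k\rangle=F_{k'}(\omega)=b(\omega)\|k\|_\sigma^2 .$$
Bessel's inequality for $k$ and the orthogonal pair $k',k_\tau$ gives
$$b(\omega)^2\|k\|_\sigma^2+\frac{|\langle k,k_\tau\rangle|^2}{\|k_\tau\|_\sigma^2}\le\|k\|_\sigma^2 .$$
Finally, $\sqrt{1-b(\omega)^2}=\operatorname{sech}(2\sin a/\beta)\le2e^{-4a/(\pi\beta)}\le 2e^{-|\omega-\tau|/(2\beta)}$. ∎

### 1.5 Additional Results

#### 1.5.1 Super-Resolution in Gaussian Noise

Let $G\subset\mathbb T^d$ be the uniform grid with $\lceil2\pi dn\rceil$ points in each coordinate. The true frequencies need not lie on $G$.

**Theorem 1.2.** Let $y^*$ be $s$-sparse, and let $\xi$ have independent $\mathcal{CN}(0,\nu^2)$ entries. Suppose that $L\ge\log(|W_n|+\|y^*\|_{[n]}/\nu)$. Run Algorithm 1 with the maximization restricted to $G$, and stop when $\max_G|c_t|\le C_0\nu\sqrt{\log n}$, where $C_0=C_0(d)$ is a sufficiently large constant. With probability at least $1-3n^{-2}$, it stops after at most $CD$ iterations, and
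$$\|\hat y_t-y^*\|_{[(1-\eta)n]}^2\le C\nu^2D\log n .$$

For $d=1$, fixed $\eta$ and polynomial signal-to-noise ratio, the bound is $O(\nu^2s\log^3n)$. Least squares with known frequencies has error $\nu^2s$ on the full window. The comparable guarantee for atomic norm denoising [15] assumes separation. Ostrovskii [13] obtains a separation-free rate by solving a convex program over filters.

#### 1.5.2 Results for a Finitely Supported Preconditioner

The next result concerns the finite-dimensional OMP of [8], with only the weights changed. It uses no padding, at the cost of a constant fraction of the window.

**Theorem 1.3.** Let $d=1$ and $\eta=\frac12$. There is an absolute integer $A$ with the following property. Given $\tilde y\in\mathbb C^{W_{An}}$, run OMP with all inner products restricted to $|\ell|\le An$. Stop when every correlation is at most $\gamma$ in absolute value, where $\gamma\ge2e^{-L}\|\tilde y\|_{[An]}$. Put $E=E_s(\tilde y|_{W_n})$. Then OMP stops after at most $C(sL^2+E^2/\gamma^2)$ iterations, and its residual has norm at most $E+C\sqrt s\,L\gamma$ on $W_{n/2}$.

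### 1.6 Organization of the Paper

Section 2 proves Theorem 1.1. Section 3 treats Gaussian noise and implementation, and Section 4 proves Theorem 1.3. Section 5 discusses related work and limitations. The pencil step is analyzed in Appendix A.

## 2 Proof of Main Results

**Notation.** Put $B=\beta n=8L/\eta$. Directly from (1.1),
$$\tfrac13\min\{1,e^{-\beta(|l|-T)}\}\le\varsigma_l\le\min\{1,e^{-\beta(|l|-T)}\}, \tag{2.1}$$
$$\sigma_\ell^{-1}\le1+Ce^{-4L}\ \text{ on }W_{(1-\eta)n},\qquad\sigma_\ell\le e^{-2L}\ \text{ off }W_{(1-\eta/4)n}, \tag{2.2}$$
$$cn^d\le N\le Cn^d,\qquad\sum_{\ell\notin W_n}\sigma_\ell\le Ce^{-4L}N. \tag{2.3}$$
We will also use
$$F_r(\omega)=\sqrt N\langle r,\phi(\omega)\rangle,\qquad\|F_r\|_{L^2(\mathbb T^d)}=\|\sigma r\|_2\le\|r\|_\sigma. \tag{2.4}$$

Partition $\mathbb T^d$ into $J^d$ congruent cubes, where $J=\lceil8\pi/\beta\rceil$. We call them *cells*. Their side lies in $[\beta/8,\beta/4]$, and their measure lies in $[c\beta^d,\beta^d]$. Let $\rho(Q,Q')$ be the $\ell_\infty$ distance between the indices of two cells in $(\mathbb Z/J\mathbb Z)^d$. For $u\in\ell^2(\mathbb Z^d)$ write $\hat u(\tau)=\sum_\ell u_\ell e^{-i\ell\cdot\tau}$.

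### 2.1 Warm-Up: Counting Without Preconditioning

We will count selections whose correlation exceeds a level $\gamma$, for an arbitrary sequence of frequencies. Without preconditioning, this count can be large even for $s=d=1$.

Take the weight $1_{W_n}$. The atoms on the grid $2\pi\mathbb Z/(2n+1)$ are then orthonormal. A sinusoid $y$ halfway between two grid points has correlation at least $\|y\|_{[n]}/(\pi(j+\frac12))$ with the $j$-th grid atom on either side, for $0\le j\le n$. Selecting these atoms in turn gives on the order of $\min\{n,\|y\|_{[n]}/\gamma\}$ correlations above $\gamma$. With the preconditioner (1.1), this polynomial count becomes polylogarithmic.

### 2.2 Selections Inside One Cell

The following determinant argument comes from reduced basis theory [6]. Its use for arbitrary selection rules is due to [17].

**Lemma 2.1.** Suppose $\theta_1,\dots,\theta_k$ lie in one cell, and each $\phi(\theta_j)$ has distance at least $e^{-L}$ from the span of the preceding ones. Then $k\le CB^d$.

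*Proof.* Let $\theta_0$ be the center of the cell. Let $U$ be the span of the sequences $\ell^\alpha e^{i\ell\cdot\theta_0}$ with $|\alpha|<q$, so that $\dim U\le q^d$.

For $\theta$ in the cell, the number $x=|\ell\cdot(\theta-\theta_0)|$ is at most $\beta|\ell|_1/8$. The Taylor remainder of $e^{i\ell\cdot(\theta-\theta_0)}$ is at most $x^q/q!\le2^{-q}e^{2x}$. By (2.1) and (2.3),
$$\operatorname{dist}(\phi(\theta),U)^2\le\frac{4^{-q}}N\Big(\sum_l\varsigma_le^{\beta|l|/2}\Big)^d\le C4^{-q}e^{dB/2}.$$
Since $B\ge L$, a choice $q\le CB$ makes this distance at most $\kappa=e^{-2L}/4$.

Put $p=q^d$ and suppose that $k\ge2p$. By Gram–Schmidt, the Gram matrix of the first $2p$ atoms has determinant at least $e^{-4Lp}$. Its eigenvalues sum to $2p$, and the smallest $p$ of them sum to at most $2p\kappa^2$. Apply the arithmetic–geometric mean inequality to each half of the eigenvalues. The determinant is then at most
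$$2^p(2\kappa^2)^p=4^{-p}e^{-4Lp},$$
which is a contradiction. ∎

### 2.3 Spectral Concentration Without Separation

Close frequencies can carry huge amplitudes that nearly cancel. The next lemma removes all dependence on the amplitudes. It uses powers of Ostrovskii's Christoffel-function filter [13].

**Lemma 2.2.** Let $y^*$ be $s$-sparse and put $z=y^*1_{W_n}$. There are a union $S$ of at most $Cs$ cells and a sequence $u\in\ell^2(\mathbb Z^d)$ such that $\hat u$ vanishes off $S$ and
$$\|u\|_2\le\|z\|_2,\qquad\|z-u\|_\sigma\le2e^{-L}\|z\|_2 .$$

*Proof.* Put $h=\lfloor1/(d\beta)\rfloor$ and $I=\{0,\dots,h\}^d$. Let $\Pi$ be the Euclidean orthogonal projection in $\mathbb C^I$ onto the span of the vectors $f(\tau_j)|_I$. Define
$$\Phi(\tau)=|I|^{-1}\,\|\Pi(f(\tau)|_I)\|_2^2 .$$
This is a trigonometric polynomial of degree at most $h$ in each variable. It satisfies
$$0\le\Phi\le1,\qquad\Phi(\tau_j)=1,\qquad\int\Phi=\frac{\operatorname{tr}\Pi}{|I|}\le s(d\beta)^d .$$
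By Bernstein's inequality, $\Phi$ varies by at most $dh\beta/4\le\frac14$ on a cell. Let $S$ be the union of the cells that meet $\{\Phi\ge\frac12\}$. Then $\Phi\ge\frac14$ on $S$, so $S$ has at most $Cs$ cells.

Take $q=\lceil L/\log2\rceil\le2L$. The filter with frequency response $\Phi^q$ fixes every $f(\tau_j)$. It is supported in $W_{qh}$, and $qh\le\eta n/4$. Hence the sequence $z'$ defined by $\hat z'=\Phi^q\hat z$ agrees with $z$ on $W_{(1-\eta/4)n}$. Since $\|z-z'\|_2\le\|z\|_2$, the bound (2.2) gives $\|z-z'\|_\sigma\le e^{-L}\|z\|_2$.

Now define $u$ by $\hat u=1_S\Phi^q\hat z$. Then $\|u\|_2\le\|z\|_2$, and $\|z'-u\|_2\le2^{-q}\|z\|_2\le e^{-L}\|z\|_2$. ∎

### 2.4 Localization of the Residual

For the sequence $u$ of Lemma 2.2 and a cell $Q$, define
$$A_Q=\sup_\Omega\ \sup_{\omega\in Q}\big|\langle P_\Omega^\perp u,\phi(\omega)\rangle\big|,$$
where the first supremum is over all finite sets $\Omega$.

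**Lemma 2.3.** There is a union $S^+$ of at most $CsL^d$ cells such that
$$B^d\sum_{Q\not\subset S^+}A_Q^2\le e^{-2L}\|u\|_2^2 .$$
In particular, $N|S^+|\le CD$.

*Proof.* Let $S^+$ consist of the cells within $\rho$-distance $R$ of a cell of $S$, with $R$ to be chosen. Put $a_{Q'}=\|\hat u\|_{L^2(Q')}$, so that $\int_{Q'}|\hat u|\le\beta^{d/2}a_{Q'}$. In $\mathcal H$ we have
$$u=\sqrt N\int_S\hat u(\tau)\phi(\tau)\,d\tau .$$
Points of $Q$ and $Q'$ are at distance at least $(\rho(Q,Q')-1)\beta/8$. So for $Q\not\subset S^+$, Proposition 1.1 gives
$$A_Q\le CB^{d/2}\sum_{Q':\ \rho(Q,Q')>R}e^{-\rho(Q,Q')/16}\,a_{Q'} .$$
The kernel on the right has $\ell^1$ norm at most $Ce^{-R/32}$. Young's inequality on $(\mathbb Z/J\mathbb Z)^d$ yields
$$\Big(B^d\sum_{Q\not\subset S^+}A_Q^2\Big)^{1/2}\le CB^de^{-R/32}\|u\|_2 .$$
Because $L\ge2+\log(1/\eta)$, we have $\log B\le CL$. Thus some $R\le CL$ suffices. Finally, $N|S^+|\le CsL^dB^d\le CD$. ∎

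### 2.5 Counting and Error Bounds

The next proposition makes no assumption on how the frequencies are selected.

**Proposition 2.1.** Let $y=y^*+\xi$ on $W_n$, where $y^*$ is $s$-sparse and $y,\xi$ are extended by zero. Put
$$\vartheta=e^{-L}\max\{\|y\|_{[n]},\|y^*\|_{[n]}\}.$$
Let $\omega_1,\omega_2,\dots$ be any frequencies. Define $P_t,\hat y_t,r_t,c_t$ as in Algorithm 1, and put $M_t=\sup_\omega|c_t(\omega)|$. The following hold for every $t$.

(a) For every $\gamma>0$,
$$\#\{j\le t:|c_{j-1}(\omega_j)|>\gamma\}\le CD+C\,\frac{\|P_t\xi\|_\sigma^2+\vartheta^2}{\gamma^2}.$$

(b) $\|y-\hat y_t\|_{[(1-\eta)n]}\le\big(\|\xi\|_2^2+CDM_t^2\big)^{1/2}+C\vartheta$.

(c) $\|y^*-\hat y_t\|_{[(1-\eta)n]}\le C\big(\sqrt D\,M_t+\sqrt D\sup_\omega|\langle\xi,\phi(\omega)\rangle|+\|P_t\xi\|_\sigma+\vartheta\big)$.

*Proof.* Take $z,u,S^+$ from Lemmas 2.2 and 2.3, and put $w=z-u$. Then $y=u+w+\xi$ and $\|w\|_\sigma\le2\vartheta$.

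**(a)** For each index $j$ being counted, put
$$p_j=\|P_{j-1}^\perp\phi(\omega_j)\|_\sigma\in(0,1],\qquad v_j=P_{j-1}^\perp\phi(\omega_j)/p_j .$$
The vectors $v_j$ are orthonormal and lie in the range of $P_t$. They satisfy $c_{j-1}(\omega_j)=p_j\langle y,v_j\rangle$.

Call a cell *marked* if it lies in $S^+$ or has $A_Q>\gamma/2$. By Lemma 2.3, at most $CsL^d+4\vartheta^2/(B^d\gamma^2)$ cells are marked. Every counted index falls into one of three cases.

1. *$p_j<e^{-L}$.* Then $|\langle y,v_j\rangle|>e^L\gamma$. By Bessel's inequality, there are at most $\vartheta^2/\gamma^2$ such indices.
2. *$p_j\ge e^{-L}$, and $\omega_j$ lies in a marked cell.* By Lemma 2.1, each cell contains at most $CB^d$ such selections. Their total number is at most $CD+C\vartheta^2/\gamma^2$.
3. *$\omega_j$ lies in an unmarked cell.* Then $p_j|\langle u,v_j\rangle|\le\gamma/2$, so $|\langle\xi+w,v_j\rangle|>\gamma/2$. By Bessel's inequality, there are at most $4\|P_t(\xi+w)\|_\sigma^2/\gamma^2$ such indices.

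Adding the three bounds proves (a).

**(b)** We estimate $F_{r_t}$ separately on $S^+$ and on its complement $S^-$. By (2.4) and Lemma 2.3,
$$\|F_{r_t}\|_{L^2(S^+)}^2\le CDM_t^2,\qquad\|F_{P_t^\perp u}\|_{L^2(S^-)}^2\le N\beta^d\sum_{Q\not\subset S^+}A_Q^2\le C\vartheta^2. \tag{2.5}$$
Since $r_t=P_t^\perp u+P_t^\perp(\xi+w)$, it follows that $\|F_{r_t}\|_{L^2(S^-)}\le\|\xi\|_2+C\vartheta$. Therefore
$$\|\sigma r_t\|_2\le\big(\|\xi\|_2^2+CDM_t^2\big)^{1/2}+C\vartheta .$$
By (2.2), $\|r_t\|_{[(1-\eta)n]}\le(1+Ce^{-4L})\|\sigma r_t\|_2$. Since $\|\sigma r_t\|_2\le\|y\|_{[n]}$, the extra term is at most $C\vartheta$.

**(c)** The error $\hat y_t-z$ can be written in two ways:
$$\hat y_t-z=\xi-r_t=P_t\xi-P_t^\perp u-P_t^\perp w .$$
Use the first expression on $S^+$ and the second on $S^-$. By (2.4), (2.5) and $N|S^+|\le CD$, the norm $\|\sigma(\hat y_t-z)\|_2$ is bounded by the right side of (c). Now apply (2.2). ∎

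### 2.6 Proof of Theorem 1.1

We may assume that $y\ne0$. Choose an $s$-sparse $y^*$ with
$$\|y-y^*\|_{[n]}\le E_s(y)+e^{-L}\|y\|_{[n]}.$$
Refitting its amplitudes by least squares on $W_n$ preserves this inequality and ensures $\|y^*\|_{[n]}\le\|y\|_{[n]}$. Thus $\vartheta=e^{-L}\|y\|_{[n]}$. Put
$$\gamma^2=\frac{\epsilon\,(\|\xi\|_2^2+\vartheta^2)}{C_1D},$$
where $C_1$ is the constant multiplying $DM_t^2$ in Proposition 2.1(b).

Algorithm 1 has $|c_t(\omega_{t+1})|=M_t$, and $\|P_t\xi\|_\sigma\le\|\xi\|_2$ for every $t$. By part (a), at most $CD/\epsilon$ indices $t$ in the entire run have $M_t>\gamma$. For every other index, part (b) gives
$$\|y-\hat y_t\|_{[(1-\eta)n]}\le\sqrt{1+\epsilon}\,\|\xi\|_2+C\vartheta\le(1+\epsilon)E_s(y)+C\vartheta. \qquad∎$$

**Remark 2.1.** The same proof applies if each selection attains only a fixed fraction of $M_t$. The constants then also depend on that fraction.

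## 3 Analysis with Gaussian Noise

### 3.1 Grid-Based Implementation

**Lemma 3.1.** For every $r\in\mathcal H$,
$$\sup_\omega|\langle r,\phi(\omega)\rangle|\le2\max_{\omega\in G}|\langle r,\phi(\omega)\rangle|+Ce^{-2L}\|r\|_\sigma .$$
The last term can be dropped if $r$ is supported in $W_n$.

*Proof.* Split $r$ into its parts inside and outside $W_n$. The correlation of the inner part is a trigonometric polynomial of degree at most $n$ in each variable. Every point of $\mathbb T^d$ is within $1/(2dn)$ of $G$. By Bernstein's inequality, the supremum of this polynomial is at most twice its maximum on $G$. The correlation of the outer part is at most $Ce^{-2L}\|r\|_\sigma$, by Cauchy–Schwarz and (2.3). ∎

On $G$, the function $c_t$ equals $c_0$ minus the cyclic convolution of the current coefficients with the kernel $\langle\phi(0),\phi(\cdot)\rangle$. Once this kernel is tabulated, each iteration needs $O(1)$ FFTs and one Cholesky update. So $K$ iterations cost $O(Kn^d\log n+K^3)$ arithmetic operations.

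### 3.2 Proof of Theorem 1.2

Put $\lambda^2=2\nu^2\log(2n^2|G|)$, so that $\lambda^2\le C\nu^2\log n$.

Fix $\Omega\subset G$ with $k\ge1$ elements. As a map from $\ell^2(W_n)$ to $\mathcal H$, the projection $P_\Omega$ has norm at most $1$ and rank at most $k$. Hence
$$\mathbb E\exp\big(\|P_\Omega\xi\|_\sigma^2/(2\nu^2)\big)\le2^k,\qquad\mathbb P\big(\|P_\Omega\xi\|_\sigma^2>k\lambda^2\big)\le(n^2|G|)^{-k}.$$
Take a union bound over $\Omega$ and $k$, and apply the same moment estimate to $\|\xi\|_2^2$. With probability at least $1-3n^{-2}$,
$$\|P_\Omega\xi\|_\sigma^2\le|\Omega|\lambda^2\ \text{ for all }\Omega\subset G,\qquad\|\xi\|_2^2\le|W_n|\lambda^2 .$$
We work on this event. The assumption on $L$ gives $\vartheta\le2\lambda$. The case $|\Omega|=1$ and Lemma 3.1 give $\sup_\omega|\langle\xi,\phi(\omega)\rangle|\le2\lambda$.

Let $\gamma=C_0\nu\sqrt{\log n}$. If the algorithm makes $t$ selections, Proposition 2.1(a) gives
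$$t\le CD+C(t+4)\lambda^2/\gamma^2 .$$
For large $C_0$, the last term is at most $(t+4)/2$. Thus $t\le CD$.

At termination, Lemma 3.1 gives $M_t\le2\gamma+C\vartheta$. Also $\|P_t\xi\|_\sigma\le\sqrt t\,\lambda$. Proposition 2.1(c) now bounds the error by $C\nu\sqrt{D\log n}$. ∎

## 4 Results for a Finitely Supported Preconditioner

In this section $d=1$ and $\eta=\frac12$. We show that the spaces built by OMP have negligible weighted tails, so that truncating the inner product has almost no effect.

**Lemma 4.1.** Suppose that each cell contains at most $k$ of the distinct points $\theta_j$, and let $v=\sum_ja_jf(\theta_j)$. Then
$$\sum_l|v_l|^2e^{-\beta|l|/2}\le Ce^{Ck}\sum_l|v_l|^2e^{-\beta|l|}.$$

*Proof.* Let $g(z)=\sum_ja_j/(1-e^{i(\theta_j-z)})$. Expanding the geometric series below and above the real axis gives, for $a>0$,
$$\|g(\cdot-ia)\|_{L^2}^2+\|g(\cdot+ia)\|_{L^2}^2=\sum_l|v_l|^2e^{-2a|l|}. \tag{4.1}$$
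Put $b(z)=\prod_j\tanh(\sin(z-\theta_j)/\beta)$. As in Proposition 1.1, $|b|\le1$ on the strip $|\mathrm{Im}\,z|\le\beta/2$. The product $bg$ is analytic there. By Parseval's identity and convexity, its $L^2$ norm on any horizontal line in the strip is at most the larger of its norms on the two boundary lines.

Now let $z=x\pm i\beta/4$ and $\zeta=\sin(z-\theta_j)/\beta$. Then
$$|\zeta|\ge\tfrac14,\qquad|\mathrm{Im}\,\zeta|<\tfrac\pi4,\qquad|\mathrm{Re}\,\zeta|\ge|\sin(x-\theta_j)|/\beta .$$
The first two bounds give $|\tanh\zeta|\ge c$. We also always have $|\tanh\zeta|\ge\tanh|\mathrm{Re}\,\zeta|$. Together these imply
$$-\log|\tanh\zeta|\le Ce^{-2|\sin(x-\theta_j)|/\beta}.$$
Summing over $j$ cell by cell gives $|b(z)|\ge e^{-Ck}$ on the lines $\mathrm{Im}\,z=\pm\beta/4$. Divide by $b$, and use (4.1) with $a=\beta/4$ and $a=\beta/2$. ∎

*Proof of Theorem 1.3.* By (2.1) and Lemma 4.1, any such $v$ satisfies
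$$\sum_{|l|>An}\varsigma_l|v_l|^2\le Ce^{B-AB/2+Ck}\|v\|_\sigma^2 .$$
Choose $A$ so that the right side is at most $e^{-4L}\|v\|_\sigma^2$ whenever $k$ obeys the bound $CB$ of Lemma 2.1.

Extend $\tilde y$ by zero, and put $y=\tilde y1_{W_n}$ and $Y=\|\tilde y\|_{[An]}$. Then $\|\tilde y-y\|_\sigma\le e^{-2L}Y$. Let $\omega_1,\omega_2,\dots$ be the selections of the truncated algorithm. Let $P_t,r_t,c_t,M_t$ be the corresponding quantities in $\mathcal H$ for the input $y$.

We prove by induction that every selection has distance at least $e^{-L}$ in $\mathcal H$ from the span of the earlier ones. Assume this for the first $t$ selections. By Lemma 2.1, the tail bound above holds on their span $V_t$.

Let $\tilde y_t\in V_t$ be the truncated least-squares fit. Its truncated norm is at most $Y$, so $\|\tilde y_t\|_\sigma\le2Y$. For $v\in V_t$, the normal equations give
$$\langle\tilde y-\tilde y_t,v\rangle=-\sum_{|l|>An}\varsigma_l(\tilde y_t)_l\overline{v_l}.$$
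Hence $\|P_t\tilde y-\tilde y_t\|_\sigma\le2e^{-4L}Y$. The truncated residual $\tilde r_t=(\tilde y-\tilde y_t)1_{W_{An}}$ therefore satisfies
$$\|\tilde r_t-r_t\|_\sigma\le\|P_t^\perp(\tilde y-y)\|_\sigma+\|P_t\tilde y-\tilde y_t\|_\sigma+\|\tilde y_t1_{W_{An}^c}\|_\sigma\le5e^{-2L}Y\le\gamma/2. \tag{4.2}$$

If another selection is made, its truncated correlation exceeds $\gamma$. By (4.2),
$$|c_t(\omega_{t+1})|>\gamma/2\ge e^{-L}\|r_t\|_\sigma .$$
Cauchy–Schwarz then gives $\|P_t^\perp\phi(\omega_{t+1})\|_\sigma\ge e^{-L}$, which completes the induction.

Choose an $s$-sparse $y^*$ with $\|y-y^*\|_{[n]}\le E+\gamma$ and $\|y^*\|_{[n]}\le\|y\|_{[n]}$. Then $\vartheta\le\gamma$. Proposition 2.1(a), applied at level $\gamma/2$, bounds the number of selections. At termination, (4.2) gives $M_t\le2\gamma$. Proposition 2.1(b) and (4.2) then give the residual bound. ∎

## 5 Other Related Works & Discussion

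**Approximation without a frequency gap.** Chen, Kane, Price and Song [4] established efficient recovery with error $O(\text{noise})+\delta\|y\|$ and no frequency gap. Later work improves the sample complexity [2, 14, 18]. These algorithms use specially chosen samples, hashing and filtering. When all samples are available, approximations with $s$ times polylogarithmically many terms can also be built by windowing and thresholding an FFT. Theorem 1.1 shows that the standard greedy algorithm achieves such a guarantee, despite the coherence of its dictionary.

**Greedy kernel interpolation.** OMP over a continuous dictionary is the $f$-greedy interpolation algorithm. The rates in [17] are governed by the Kolmogorov widths of the whole dictionary, which here start to decay only at dimension of order $n^d$. Uniform incoherence lets us replace the whole dictionary by $O(sL^d)$ cells.

**Limitations.** Our results use all samples in the window, so they do not extend the incomplete-measurement theorem of [8]. They give no sharp bound in the margin of the window. We have no matching lower bound for the factor $L^{2d}$. The convergence rate of OMP without any preconditioner also remains open.

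## Appendix A: Proof of Corollary 1.1

We use the matrix pencil method [9, 12] with a standard perturbation argument. Apply Theorem 1.1 with $\epsilon=1$. Among the first $CD+1$ iterates, let $\hat y$ minimize the left side of (1.2). Since $E_s(y)\le\|\xi\|_{[n]}$,
$$\|\hat y-y^*\|_{[m]}\le3\|\xi\|_{[n]}+Ce^{-L}\|y\|_{[n]}.$$
Put $\mu=\min_j|x_j|\,\lambda_{\min}(\Psi^*\Psi)$ and $\varepsilon=\sqrt m\,\|\hat y-y^*\|_{[m]}$. For a large enough constant in the definition of $\varrho$, we have $3\varepsilon/\mu\le\varrho$. In particular, $\varepsilon\le\mu/10$.

For a sequence $z$ and $k\in\{0,1\}$, define the Hankel matrix $H_k(z)=(z_{a+b+k-m})_{0\le a,b<m}$. Then $\|H_k(\hat y-y^*)\|\le\varepsilon$, and
$$H_k(y^*)=\Psi XZ^k\Psi^{\mathsf T},\qquad X=\operatorname{diag}(x_je^{-im\tau_j}),\quad Z=\operatorname{diag}(e^{i\tau_j}).$$
Let $U$ and $V$ contain the $s$ leading left and right singular vectors of $H_0(\hat y)$. The pencil step returns the $s$ roots of
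$$\det\big(U^*(H_1(\hat y)-\zeta H_0(\hat y))V\big)=0 .$$

The $s$-th singular value of $H_0(y^*)$ is at least $\mu$, and $\|(I-UU^*)H_0(y^*)\|\le2\varepsilon$. So every unit vector in the range of $\Psi$ is within $2\varepsilon/\mu\le\frac15$ of the range of $U$. The same argument applies to $V$. Consequently, the smallest singular value of $U^*(H_1(y^*)-\zeta H_0(y^*))V$ is at least $\frac{24}{25}\mu\,d_\zeta$, where $d_\zeta=\min_j|\zeta-e^{i\tau_j}|$.

Keep $U$ and $V$ fixed, and move the input along the segment from $y^*$ to $\hat y$. The matrix $U^*H_0V$ stays invertible, because its smallest singular value is at least $\frac{24}{25}\mu-\varepsilon$. The $s$ roots therefore move continuously. Each root satisfies
$$\tfrac{24}{25}\mu\,d_\zeta\le(1+|\zeta|)\varepsilon\le(2+d_\zeta)\varepsilon,$$
which gives $d_\zeta\le3\varepsilon/\mu\le\varrho$.

The discs of radius $\varrho$ about the points $e^{i\tau_j}$ are disjoint, and each contains one root at the start of the segment. Hence each contains exactly one root at the end. ∎
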